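\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Conditional expanding bounds]{Conditional expanding bounds over prime fields beyond the Szemer\'edi--Trotter exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(x,y)=g(x)(h(x)+y)$ with arbitrary $g$ and $h$. Hegyv\'ari and Hennecart gave lower bounds for $|f(A,B)||B\cdot C|$ and $|f(A,B)||B+C|$ in $\Fp$. For sets of size $N=p^{\alpha}$ these are optimal if $\alpha\ge2/3$. For $\alpha<2/3$ the recent Szemer\'edi--Trotter theorem in $\Fp$ gives $N^{5/2}$. We raise the exponent $5/2$ in both problems, for every $\alpha<2/3$, when $C=B$. We also prove the optimal bound
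$$
\max(|f(A,B)|,|B\cdot B|)\gg\sqrt{pN}
$$
for every $\alpha>31/49$. For an arbitrary set $C$ we pass the exponent $5/2$ when one of the two factors is close to $N$, and we find the exact order in the multiplicative problem when $|B|=|C|$ and $A$ is small.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Fp$ be the field of prime order $p$ and let $G$ be a subgroup of $\Fp^*$. We write $U\gg V$ if $U\ge cV$ for an absolute constant $c>0$. We write $U\gtrsim V$ if $U\gg V(\log N)^{-c}$ for an absolute constant $c$, where $N$ is the common size of the sets under study. For a function $g$ on $G$, let $\mu(g)$ be the size of its largest fibre.

Throughout the paper $g,h:G\to\Fp^*$ are arbitrary functions,
$$
f(x,y)=g(x)(h(x)+y),
$$
and $A\subset G$ and $B,C\subset\Fp^*$ are non-empty. The symbol $\circ$ stands for either the product or the sum. We put $m=\mu(g\cdot h)$ in the first case and $m=\mu(g)$ in the second.

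The main results of Hegyv\'ari and Hennecart \cite[Theorems 2.2 and 2.3]{HH} state that
\begin{equation}\label{eHH}
|f(A,B)||B\circ C|\gg\min\left(\frac{|A||B|^2|C|}{pm^2},\frac{p|B|}{m}\right).
\end{equation}
They extend the sum-product estimate of Garaev \cite{Ga}. For sets of size $N$ and $m=O(1)$, the bound \eqref{eHH} is non-trivial if $N$ is large compared with $p^{1/2}$, and optimal if $N\ge p^{2/3}$. For smaller sets Mojarrad and Pham \cite{MP} showed that one of the two factors is $\gg N^{6/5}$; see also \cite{TT}.

Lewko \cite{Le}, and independently Miao and Xie \cite{MX}, have recently proved the Szemer\'edi--Trotter theorem in $\Fp^2$. With the argument of Elekes \cite{El} it gives, for $|B|\ge2$,
\begin{equation}\label{eST}
|f(A,B)||B\circ C|\gg\min\left(p|B|,\ |B|^{3/2}\Big(\frac{|A||C|}{m}\Big)^{1/2},\ \frac{|A||B||C|}{m}\right).
\end{equation}
We regard \eqref{eST} as known, and it is the bound to be improved. For sets of size $N\le p^{2/3}$ and $m=O(1)$ it gives $N^{5/2}$.

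More is known for particular functions. Lewko \cite{Le} obtained the exponent $52/41-\varepsilon$ for $\max(|A+A|,|A\cdot A|)$ when $|A|\le p^{41/71}$, and $49/38-\varepsilon$ when $|A|\le p^{1/3}$. Zhi \cite{Zh} obtained $49/38$, up to logarithms, for $|A\cdot(A+1)|$ and similar sets when $|A|\le p^{1/2}$. These estimates concern a single set and a function of a special shape. None of them lowers the threshold $p^{2/3}$ for the optimal bound $\sqrt{p|A|}$.

\medskip
In this paper we go beyond \eqref{eST} with no assumption on $g$ and $h$. We view $f$ as a family of affine maps of $y$, and we apply incidence bounds to compositions of these maps. Counting triangles in the affine group gives Theorems \ref{t1} and \ref{t3}. Averaging over the lines through the points of a grid gives Theorem \ref{t2}, and a simpler second moment argument gives Theorem \ref{t4}.

For sets of size $N$ one may hope for the bound $\min(N^{3-o(1)},pN)$. Taking for $B=C$ a geometric or an arithmetic progression shows that nothing better is possible. We neither prove nor disprove this bound. When the three sets are unrelated and have the same size, we improve \eqref{eST} only in the range given by Theorem \ref{t3}; see Remark \ref{rbar}.

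\section{\bf Statement of the results}

In the first three theorems $N\ge2$ is an integer such that
$$
|A|\ge mN,\qquad |B|\ge N,\qquad\text{and we put}\quad q=\min(N^2,p).
$$
Our first result, proved in section \ref{s5}, improves both the multiplicative and the additive bound when $C=B$. This includes the usual case $A=B=C$.

\begin{thm}\label{t1}
If $N\le p^{2/3}$, then
$$
|f(A,B)||B\circ B|\gtrsim N^{5/2}\left(\frac{q}{N^{3/2}}\right)^{1/107}.
$$
\end{thm}

For $N\asymp p^{\alpha}$ the exponent is $5/2+\min(1,2/\alpha-3)/214$. It exceeds $5/2$ for every $\alpha<2/3$, that is, in the whole range where \eqref{eHH} is not already optimal.

The gain is larger for the maximum of the two factors, which is the quantity that \cite{HH} sets out to study. The next theorem is proved in section \ref{s6}.

\begin{thm}\label{t2}
Let $m=\mu(g\cdot h)$. If $N\le p^{2/3}$ and $|f(A,B)||B\cdot B|\le pN/2$, then
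\begin{equation}\label{e2}
|f(A,B)|^8|B\cdot B|^3\gg\frac{N^{14}}{(\log N)^3},\qquad
|f(A,B)|^{16}|B\cdot B|^9\gg\frac{N^{37}}{p^3(\log N)^6}.
\end{equation}
Consequently, for every $N\ge p^{31/49}(\log p)^{12/49}$,
\begin{equation}\label{e3}
\max(|f(A,B)|,|B\cdot B|)\gg\sqrt{pN}.
\end{equation}
\end{thm}

The bound \eqref{e3} is optimal, by Garaev's example for $f(x,y)=x+y$ (see \cite{Ga}). Both \eqref{eHH} and \eqref{eST} give it only for $N\gg p^{2/3}$. If $|A|\asymp|B|\asymp p^{\alpha}$ and $m=O(1)$, we get $\max(|f(A,B)|,|B\cdot B|)\gtrsim|B|^{1+\Delta(\alpha)}$ with
$$
\Delta(\alpha)=\begin{cases}
3/11&\text{if }0<\alpha\le 11/19,\\
(12-3/\alpha)/25&\text{if }11/19\le\alpha\le31/49,\\
(1/\alpha-1)/2&\text{if }31/49\le\alpha<1.
\end{cases}
$$
For $\alpha<2/3$, the value given by \eqref{eHH} is $1-1/(2\alpha)$ and the value given by \eqref{eST} is $1/4$. Since $g$ and $h$ are arbitrary, $f(A,B)$ may for instance be $D+B$ or $D\cdot(B+1)$ for any set $D\subset\Fp^*$ with $|D|\ge|B|$.

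\medskip
We now turn to an arbitrary third set. The following result is the main step towards Theorem \ref{t1}, and it is proved in section \ref{s4}.

\begin{thm}\label{t3}
Suppose that $N\le p^{2/3}$ and $|C|\ge N$, and write $\min(|f(A,B)|,|B\circ C|)=\Lambda N$. Then
$$
|f(A,B)||B\circ C|\gtrsim N^{5/2}\left(\frac{q}{N^{3/2}\Lambda^8}\right)^{1/27}.
$$
\end{thm}

For $N\le p^{1/2}$ this improves \eqref{eST} as soon as one of the factors is at most $N^{17/16-\varepsilon}$. For example, $|\Gamma+D|\gtrsim N^{41/27}$ for a multiplicative subgroup $\Gamma$ and any set $D\subset\Fp^*$, both of size $N\le p^{1/2}$.

Our last result, proved in section \ref{s7}, has no restriction on the sizes.

\begin{thm}\label{t4}
Let $m=\mu(g\cdot h)$. Then
$$
|f(A,B)||B\cdot C|\gg\min\left(\frac{|A||B|^2}{m},\ p|B|,\ |B|^{7/4}|C|^{1/2}+\frac{|B|^2|C|}{\sqrt p}\right).
$$
\end{thm}

Suppose that $|B|=|C|$. The third term can then be dropped if $|A|/m\le\max(|B|^{1/4},|B|/\sqrt p)$, and also for every $A$ if $|B|\ge p^{3/4}$. What remains is optimal in $|A|$, $|B|$, $p$ and $m\le|A|$. To see this, take a geometric progression $B=C$, the function $g=1$, and a function $h$ taking $\lceil|A|/m\rceil$ values on $A$. In place of $|A|/m$, the bound \eqref{eST} has only its square root.

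\section{\bf Incidence properties of affine maps}\label{s3}

We use two incidence theorems. The first is \cite[Theorem 1]{Le}: the number $I$ of incidences between $n$ points and $n'$ lines of $\Fp^2$ satisfies
\begin{equation}\label{eL}
I\le3(nn')^{2/3}+n+n'+\frac{nn'}{p}.
\end{equation}
The second is due to Rudnev \cite{Ru}. For odd $p$, consider $n\le p^2$ points and $n$ planes in $\Fp^3$, with at most $D$ of the points on any line. Then there are $O(n^{3/2}+Dn)$ incidences. If $n>p^2$, we cut the points and the planes into $O(n/p^2)$ groups of size at most $p^2$, and each pair of groups has $O(p^3)$ incidences. So for every $n$ the number of incidences is
\begin{equation}\label{eR}
O\left(n^{3/2}+Dn+n^2/p\right).
\end{equation}

Let $\Aff$ be the group of the maps $y\mapsto sy+u$ with $s\ne0$. We identify a map with its graph, which is a line. For $U\subset\Fp$ and $\gamma\in\Aff$ put
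$$
i_U(\gamma)=|\{z\in U:\gamma(z)\in U\}|,\qquad \rho_U(\gamma)=i_U(\gamma)-\frac{|U|^2}{p},
$$
and $\cR_k(U)=\{\gamma:i_U(\gamma)\ge k\}$. This set is closed under inversion. Note that $i_U(\gamma^{-1}\delta)=|\gamma(U)\cap\delta(U)|$. With $\phi_U=1_U-|U|/p$ we also have $\rho_U(\gamma)=\sum_z\phi_U(z)\phi_U(\gamma(z))$.

Part (ii) of the next lemma is the second moment estimate behind Vinh's theorem \cite{Vi}.

\begin{lem}\label{lrich}
Let $U,V\subset\Fp$.

{\rm(i)} If $k\ge4\max(1,|U||V|/p)$, then $O(|U|^2|V|^2/k^3)$ maps in $\Aff$ contain at least $k$ points of $U\times V$.

{\rm(ii)} We have $\sum_{\gamma\in\Aff}\rho_U(\gamma)^2\le p|U|^2$.
\end{lem}

\begin{proof}
(i) If there are $n\ge1$ such maps, then $k^2\le|U||V|$. By \eqref{eL}, $kn/2\le3(n|U||V|)^{2/3}+|U||V|$, and the claim follows.

(ii) Parseval's identity in the variable $u$ shows that the sum equals
\[
\frac1p\sum_{s\ne0}\sum_{\xi\ne0}|\widehat{1_U}(\xi)|^2|\widehat{1_U}(s\xi)|^2=\frac{(p|U|-|U|^2)^2}{p}.\qedhere
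\]
\end{proof}

Summing (i) over dyadic values gives
\begin{equation}\label{ecube}
\sum_{\gamma\in\cR_k(U)}i_U(\gamma)^3\ll|U|^4\log(2|U|)\qquad\text{if }k\ge4\max(1,|U|^2/p).
\end{equation}

For $\cR\subset\Aff$, let $E(\cR)$ be the number of solutions of $\gamma_1^{-1}\gamma_2=\gamma_3^{-1}\gamma_4$ in $\cR$. The next lemma is the energy bound of Petridis, Roche-Newton, Rudnev and Warren \cite{PRRW}, applied to rich lines. We repeat their argument in order to keep the term in $p$.

\begin{lem}\label{lenergy}
If $p$ is odd and $k\ge4\max(1,|U|^2/p)$, then
$$
E(\cR_k(U))\ll\frac{|U|^{11}}{k^8}\left(1+\frac{|U|^3}{pk^2}\right).
$$
\end{lem}

\begin{proof}
Write $\cR=\cR_k(U)$. We may assume that $k\le|U|$. A pencil of parallel or concurrent lines contains at most $D=2|U|^2/k$ members of $\cR$, since each of them has at least $k/2$ points of $U\times U$ outside the centre. Equivalently, a line of the $(s,u)$-plane contains at most $D$ members of $\cR$.

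Let $\gamma_j(y)=s_jy+u_j$. The equation $\gamma_1^{-1}\gamma_2=\gamma_3^{-1}\gamma_4$ means that
$$
s_1s_4=s_2s_3,\qquad u_3s_1-s_3u_1-s_1u_4+s_3u_2=0.
$$
Fix the common value $\pi$ in the first equation. Let $n_\pi$ be the number of pairs in $\cR^2$ whose slopes have product $\pi$. Then $n_\pi\le D|\cR|$ and $\sum_\pi n_\pi=|\cR|^2$. The second equation says that the point $(s_1,u_1,s_1u_4)$ lies on the plane $u_3z_1-s_3z_2-z_3+s_3u_2=0$. We obtain $n_\pi$ distinct points and $n_\pi$ distinct planes.

A line parallel to the third axis contains at most $D$ of these points, because $s_4$ is constant along it. Any other line projects injectively into a line of the $(s,u)$-plane, so it also contains at most $D$ of them. Summing \eqref{eR} over $\pi$ gives
$$
E(\cR)\ll D^{1/2}|\cR|^{5/2}+D|\cR|^2+D|\cR|^3/p.
$$
It remains to insert $|\cR|\ll|U|^4/k^3$ and to use $k\le|U|$.
\end{proof}

We now fix the notation for the rest of the paper. Choose $A'\subset A$ with $|A'|\ge|A|/m$ on which $g\cdot h$ is injective if $\circ$ is the product, and $g$ is injective if $\circ$ is the sum. Let $\cA$ be the set of the maps $y\mapsto f(x,y)$ with $x\in A'$. Thus the maps $\ell\in\cA$ have distinct values $\ell(0)$ in the first case, and distinct slopes in the second. Let $H$ be the group $\Fp^*$ or $\Fp$ with the law $\circ$, and put $\sigma_c(y)=c\circ y$ for $c\in H$. In both cases
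\begin{equation}\label{efree}
\text{the maps }\ell\sigma_c\quad(\ell\in\cA,\ c\in H)\text{ are pairwise distinct.}
\end{equation}
We put
$$
\cC=\{\sigma_c:c\in C\},\quad\cL=\{\ell\sigma^{-1}:\ell\in\cA,\ \sigma\in\cC\},\quad T=\{\ell(0):\ell\in\cA\},
$$
$$
Y=f(A',B),\quad X=B\circ C,\quad|Y|=K|B|,\quad|X|=M|B|.
$$
Then $K,M\ge1$. Each of the $|\cA||C|$ lines of $\cL$ contains at least $|B|$ points of $X\times Y$, so \eqref{eST} follows from \eqref{eL}.

For Theorems \ref{t1}, \ref{t2} and \ref{t3} we may pass to subsets. So from here to the end of section \ref{s6} we assume that
$$
|\cA|=|B|=|C|=N\le p^{2/3}.
$$
Then $p$ is odd, and \eqref{eST} reads
\begin{equation}\label{eKM}
KM\gg N^{1/2}.
\end{equation}

For $Z\subset H$, let $r_{B\circ Z}(s)$ be the number of pairs $(b,z)\in B\times Z$ with $b\circ z=s$. Put $r=r_{B\circ B^{-1}}$, with inverses taken in $H$, and $E_j=\sum_sr(s)^j$.

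\begin{lem}\label{lcontrol}
We have $E_3\ll K^2N^3\log N$. Moreover, for every non-empty $Z\subset H$,
$$
\sum_sr_{B\circ Z}(s)^2\ll KN|Z|^{3/2}+KN^2|Z|^2/p.
$$
\end{lem}

\begin{proof}
If $r_{B\circ Z}(s)\ge k$, then each of the $N$ lines $\ell\sigma_s$ contains at least $k$ points of $Z^{-1}\times Y$. By \eqref{efree} and Lemma \ref{lrich},
$$
|\{s:r_{B\circ Z}(s)\ge k\}|\ll K^2N|Z|^2/k^3\qquad\text{if }k\ge4\max(1,|Y||Z|/p).
$$
For the first bound take $Z=B^{-1}$ and $k=4\max(1,KN^2/p)$. The values below $k$ contribute at most $k^2N^2\ll K^2N^3$, and each dyadic range above $k$ contributes $O(K^2N^3)$. For the second bound take $k=4K|Z|^{1/2}+4|Y||Z|/p$. The values below $k$ contribute at most $kN|Z|$, and the others contribute $O(K^2N|Z|^2/k)$.
\end{proof}

\section{\bf Conditional expansion relative to an arbitrary third set}\label{s4}

The plan is to produce many triples $\gamma_1,\gamma_2,\gamma_1^{-1}\gamma_2$ of rich lines, and then to bound their number by Lemma \ref{lenergy}. Counting triangles against a third energy comes from Shkredov's eigenvalue method (see \cite{Sh,MRSS}). The use of growth in $\Aff$ to pass a Szemer\'edi--Trotter exponent is due to Rudnev and Shkredov \cite{RS}. The third energy that we need is that of $\cL$ in the group $\Aff$.

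\begin{lem}\label{lomega}
Let $\cL'$ be $\cL$ or $\cL^{-1}$, and let $\omega(\gamma)$ be the number of $\lambda\in\cL'$ with $\gamma\lambda\in\cL'$. Then
$$
\sum_{\gamma\in\Aff}\omega(\gamma)^3\ll N^7\log N.
$$
\end{lem}

\begin{proof}
Since $\sum_\gamma\omega(\gamma)=N^4$, it is enough to sum over the $\gamma$ with $\omega(\gamma)\ge8N^{3/2}$. We denote this sum by $\Sigma$. As $N^2/p\le N^{1/2}$, the bound \eqref{ecube} applies to any set of size $N$ with $k=4N^{1/2}$.

We need one more estimate. Let $|U|=N$, and let $\cM\subset\Aff$ with $|\cM|\le N^2$. Let $F(u)$ be the number of incidences between $\cM$ and $U\times\{u\}$. We claim that
\begin{equation}\label{eF}
\sum_{u:\,F(u)\ge4N^{3/2}}F(u)^3\ll|\cM|^2N^2\log N.
\end{equation}
Indeed, let $W=\{u:F(u)\ge k\}$, where $4N^{3/2}\le k\le|\cM|$. Since $N$ and $|\cM|N/p$ are at most $k/4$, \eqref{eL} gives $k|W|/2\le3(|\cM|N|W|)^{2/3}+|\cM|$. Hence $|W|\ll|\cM|^2N^2/k^3$, and \eqref{eF} follows because $F\le|\cM|$. By symmetry \eqref{eF} also holds for the sets $\{u\}\times U$.

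We write $\gamma(y)=sy+u$, $\ell(y)=ay+t$ and $\ell'(y)=a'y+t'$, and we distinguish four cases.

\smallskip\noindent
1) \emph{$\cL'=\cL$ and $\circ$ is the product.} Each element of $T$ is the value at $0$ of exactly $N$ maps of $\cL$. So $\omega(\gamma)\le Ni_T(\gamma)$, and \eqref{ecube} applies.

\smallskip\noindent
2) \emph{$\cL'=\cL$ and $\circ$ is the sum.} The equation $\gamma\ell\sigma_c^{-1}=\ell'\sigma_{c'}^{-1}$ means that
$$
a'=sa,\qquad u=a'c+(t'-st-a'c').
$$
For fixed $s$, let $n_s\le N$ be the number of pairs $(\ell,\ell')$ with $a'=sa$. As $(\ell,\ell',c')$ varies, the second equation defines $n_sN$ distinct lines in the $(c,u)$-plane. The number of their incidences with $C\times\{u\}$ is $\omega(\gamma)$. By \eqref{eF} and $\sum_sn_s=N^2$, we get $\Sigma\ll\sum_sn_s^2N^4\log N\le N^7\log N$.

\smallskip
In the two remaining cases, $\omega(\gamma)$ is the number of quadruples $(\ell,\ell',c,c')$ with $\gamma=\sigma_{c'}\ell'^{-1}\ell\sigma_c^{-1}$.

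\smallskip\noindent
3) \emph{$\cL'=\cL^{-1}$ and $\circ$ is the product.} Evaluating at $0$ gives $\ell'\sigma_{c'}^{-1}(u)=\ell(0)$. Let $F(u)$ be the number of triples $(\ell,\ell',c')$ satisfying this equation. It is the number of incidences between $\cL$ and $\{u\}\times T$. As $c$ varies, each triple gives $N$ distinct maps $\gamma$ with $\gamma(0)=u$. Hence $\omega(\gamma)\le F(u)$ and $\sum_{\gamma(0)=u}\omega(\gamma)=NF(u)$. The bound \eqref{eF} now gives $\Sigma\ll N^7\log N$.

\smallskip\noindent
4) \emph{$\cL'=\cL^{-1}$ and $\circ$ is the sum.} For fixed $s$, at most $N$ pairs $(\ell,\ell')$ give a map $\ell'^{-1}\ell$ of the form $y\mapsto sy+\theta$. Let $j(s,v)$ be the value of $i_C$ at the map $y\mapsto sy+v$. Then $\omega(\gamma)=\sum_\theta j(s,u-\theta)$, with one term for each pair. Let $j^*$ be $j$ with its values below $4N^{1/2}$ replaced by $0$. If $\omega(\gamma)\ge8N^{3/2}$, then $\omega(\gamma)\le2\sum_\theta j^*(s,u-\theta)$. By Minkowski's inequality and \eqref{ecube},
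\[
\Sigma\le8N^3\sum_{s,v}j^*(s,v)^3\ll N^7\log N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We shall prove that
\begin{equation}\label{etri}
K^{27}M^{35}\gtrsim N^{12}q.
\end{equation}
The proof uses only \eqref{eKM}, the equality $|\cL|=N^2$, Lemma \ref{lomega}, and the inclusions $\ell(B)\subset Y$ and $\sigma(B)\subset X$ for $\ell\in\cA$ and $\sigma\in\cC$. These remain true when $(\cA,Y)$ and $(\cC,X)$ are exchanged, which replaces $\cL$ by $\cL^{-1}$. So \eqref{etri} also holds with $K$ and $M$ exchanged, and the theorem follows.

If $K>N/8$, then \eqref{etri} is clear. If $8KM^2N>p$, it follows from $K^{27}M^{35}\ge(KM)^{26}KM^2$ and \eqref{eKM}. So we may assume that
$$
k_0:=\frac{N}{2K}\ge4\max(1,|X|^2/p).
$$

Put $R(\ell,\ell')=|\ell(B)\cap\ell'(B)|$. For any $\cA'\subset\cA$, the Cauchy--Schwarz inequality gives $\sum_{\ell,\ell'\in\cA'}R(\ell,\ell')\ge|\cA'|^2N^2/|Y|=2k_0|\cA'|^2$. Hence
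\begin{equation}\label{epop}
\sum_{\substack{\ell,\ell'\in\cA'\\R(\ell,\ell')\ge k_0}}R(\ell,\ell')\ge k_0|\cA'|^2.
\end{equation}
We take $\cA'=\cA$ and split the sum dyadically. This gives $k\ge k_0$ such that the sets $\cA_\ell=\{\ell'\in\cA:k\le R(\ell,\ell')<2k\}$ satisfy
\begin{equation}\label{elevel}
\sum_{\ell\in\cA}|\cA_\ell|\gtrsim k_0N^2/k.
\end{equation}
For $\ell'\in\cA_\ell$ and $\sigma\in\cC$, the line $\ell'\sigma^{-1}$ contains at least $k$ points of $X\times\ell(B)$. So $N|\cA_\ell|\ll|X|^2N^2/k^3$ by Lemma \ref{lrich}. Comparing with \eqref{elevel}, we find that
\begin{equation}\label{ek}
k^2\lesssim KM^2N.
\end{equation}

Next we apply \eqref{epop} to each $\cA_\ell$ and sum over $\ell$. By \eqref{elevel} and the Cauchy--Schwarz inequality, $\sum_\ell|\cA_\ell|^2\gtrsim k_0^2N^3/k^2$. A second dyadic splitting gives $k'\ge k_0$ and a set $\cT\subset\cA^3$ with
$$
|\cT|\gtrsim\frac{k_0^3N^3}{k^2k'},
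$$
whose members $(\ell_0,\ell_1,\ell_2)$ satisfy $R(\ell_0,\ell_1)\ge k$, $R(\ell_0,\ell_2)\ge k$ and $R(\ell_1,\ell_2)\ge k'$.

Given such a triple and $c_0,c_1,c_2\in C$, put $\lambda_j=\ell_j\sigma_{c_j}^{-1}$. This produces $N^3|\cT|$ distinct triples in $\cL^3$. Write $\cR=\cR_k(X)$ and $\cR'=\cR_{k'}(X)$. Since $\lambda_j(X)\supset\ell_j(B)$, the maps $\gamma_1=\lambda_0^{-1}\lambda_1$ and $\gamma_2=\lambda_0^{-1}\lambda_2$ satisfy
\begin{equation}\label{epairs}
\gamma_1,\gamma_2\in\cR,\qquad\gamma_1^{-1}\gamma_2\in\cR'.
\end{equation}
Let $\Delta$ be the number of all pairs satisfying \eqref{epairs}. Two triples in $\cL^3$ give the same pair only if one is obtained from the other by left multiplication by a single $\gamma\in\Aff$. By the Cauchy--Schwarz inequality and Lemma \ref{lomega}, $(N^3|\cT|)^2\lesssim N^7\Delta$. Therefore
\begin{equation}\label{elow}
\Delta\gtrsim\frac{N^5k_0^6}{k^4k'^2}.
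\end{equation}

On the other hand, $\Delta$ counts the pairs $(\gamma,\delta)\in\cR\times\cR'$ with $\gamma\delta\in\cR$. So $\Delta^2$ is at most $|\cR|$ times the number of solutions of $\gamma\delta=\gamma'\delta'$ with $\gamma,\gamma'\in\cR$ and $\delta,\delta'\in\cR'$. We write this equation as $\gamma'^{-1}\gamma=\delta'\delta^{-1}$. Since $\cR'$ is closed under inversion, there are at most $(E(\cR)E(\cR'))^{1/2}$ solutions. By Lemmas \ref{lrich} and \ref{lenergy},
$$
\Delta^4\le|\cR|^2E(\cR)E(\cR')\ll\frac{|X|^{30}}{k^{16}k'^8}\left(k^2+\frac{|X|^3}{p}\right)\left(1+\frac{|X|^3}{pk_0^2}\right).
$$
We compare this with \eqref{elow}. The factor $k^{16}k'^8$ cancels, and \eqref{ek} gives
$$
N^{13}\lesssim K^{24}M^{32}\left(K+\frac{MN^2}{p}\right)\left(1+\frac{K^2M^3N}{p}\right).
$$
By \eqref{eKM} and $q\le N^2$, the last factor is $O(K^2M^3N/q)$. Hence either \eqref{etri} holds, or $K^{26}M^{36}\gtrsim N^{10}q^2$. In the second case we multiply by $K^{28}M^{34}\gg N^{14}$ and take the square root. This gives \eqref{etri} again.
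\end{proof}

\section{\bf The diagonal case -- Proof of Theorem \ref{t1}}\label{s5}

Here $C=B$. The bound \eqref{etri} is useful when $M$ is small. For larger $M$ we use the argument of Schoen and Shkredov \cite{SS}, in the form given by Li and Roche-Newton \cite{LR}.

\begin{lem}\label{lSS}
Either $K^{10}M^9\gtrsim N^5$ or $(KM)^5\gtrsim Np$.
\end{lem}

\begin{proof}
We write the group $H$ additively, so that $X=B+B$. By the Cauchy--Schwarz inequality, $E_2\ge N^3/M$. There is $\tau\ge1$ such that $P=\{s:\tau\le r(s)<2\tau\}$ satisfies $|P|\tau^2\gtrsim N^3/M$.

There are at least $|P|\tau N$ triples $(b_1,b_2,b)\in B^3$ with $b_1-b_2\in P$. We send each of them to $(b_1+b,b_2+b)$, which is a pair of elements of $X$ with difference in $P$. Two triples have the same image if and only if $b_1-b_1'=b_2-b_2'=b'-b$. This happens for at most $E_3$ pairs of triples. Hence
$$
(|P|\tau N)^2\le E_3\sum_{s\in P}r_{X-X}(s)\le\frac{E_3}{\tau}\sum_sr(s)r_{X-X}(s)=\frac{E_3}{\tau}\sum_sr_{B+X}(s)^2,
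$$
where $r_{X-X}$ counts representations as a difference of two elements of $X$. We multiply by $|P|\tau^4\le\tau E_3$ and apply Lemma \ref{lcontrol}. This gives
\[
\frac{N^{11}}{M^3}\lesssim N^2(|P|\tau^2)^3\lesssim K^4N^6\left(KM^{3/2}N^{5/2}+\frac{KM^2N^4}{p}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
In the first case of Lemma \ref{lSS}, the bound \eqref{etri} gives
$$
(KM)^{107}=K^{27}M^{35}(K^{10}M^9)^8\gtrsim N^{52}q=N^{107/2}\,\frac{q}{N^{3/2}}.
$$
In the second case $KM\gtrsim N^{1/2}(p/N^{3/2})^{1/5}$, which is stronger. Since $|X||Y|=KMN^2$, the theorem follows.
\end{proof}

\section{\bf Conditional expansion relative to the product set -- Proof of Theorem \ref{t2}}\label{s6}

Now $\circ$ is the product and $C=B$. In our notation, \eqref{e2} reads
\begin{equation}\label{e2K}
K^8M^3\gg\frac{N^3}{(\log N)^3},\qquad K^{16}M^9\gg\frac{N^{12}}{p^3(\log N)^6}.
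\end{equation}
For $\ell,\ell'\in\cA$ and $s\in\Fp^*$ put $\gamma_{\ell,\ell',s}=\ell'\sigma_s\ell^{-1}$. The map $\ell'^{-1}\gamma\ell$ is a dilation if and only if $\gamma(\ell(0))=\ell'(0)$. Therefore
\begin{equation}\label{emult}
\text{each }\gamma\in\Aff\text{ equals }\gamma_{\ell,\ell',s}\text{ for exactly }i_T(\gamma)\text{ triples }(\ell,\ell',s).
\end{equation}
We recall that $E_2\ge N^4/|X|=N^3/M$.

\medskip\noindent
1) \emph{The case $N^2<p$.} Here we adapt Solymosi's proof \cite{So} of the exponent $14/11$ for sums and products of real numbers. Let $k\ge4K^2$, so that $k\ge4\max(1,|Y|^2/p)$. Let $n_k$ be the number of $s$ with $r(s)\ge k$. For such an $s$, all the maps $\gamma_{\ell,\ell',s}$ lie in $\cR=\cR_k(Y)$, and $|\cR|\ll K^4N^4/k^3$. By \eqref{emult} and \eqref{eL},
$$
N^2n_k\le\sum_{\gamma\in\cR}i_T(\gamma)\ll(N^2|\cR|)^{2/3}+N^2+|\cR|.
$$
For $k\le N$ this gives $n_kk^2\ll K^{8/3}N^2+N^2+K^4N^2/k\ll K^{8/3}N^2$. The values $r(s)<4K^2$ contribute at most $4K^2N^2$ to $E_2$. Hence $E_2\ll K^{8/3}N^2\log N$, which gives the first bound in \eqref{e2K}. Its square implies the second, since $N^6>N^{12}/p^3$.

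\medskip\noindent
2) \emph{The case $N^2\ge p$.} A typical line now contains about $|Y|^2/p$ points of $Y\times Y$, which may exceed the values $r(s)$. So we first remove the mean. Put
$$
w(z)=\frac1N\sum_{\ell\in\cA}\phi_Y(\ell(z)),\qquad
\kappa(s)=\sum_{z\in\Fp}w(z)w(sz)=\frac1{N^2}\sum_{\ell,\ell'\in\cA}\rho_Y(\gamma_{\ell,\ell',s}).
$$
We have $w\ge1_B-|Y|/p$. So the function $\psi(z)=\sum_{b\in B}w(z/b)$ satisfies $\psi\ge r_{B\cdot B}-N|Y|/p$. Now $\sum_zr_{B\cdot B}(z)^2=E_2$, and the hypothesis $|X||Y|\le pN/2$ gives $N^3|Y|/p\le E_2/2$. Hence $\sum_z\psi(z)r_{B\cdot B}(z)\ge E_2/2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{ekap}
\frac{E_2}{4}\le\sum_z\psi(z)^2=\sum_sr(s)\kappa(s).
\end{equation}

Write $\kappa=\kappa_1+\kappa_2$, where $\kappa_1$ collects the terms with $i_T(\gamma_{\ell,\ell',s})\ge4N^2/p$ and $\kappa_2$ collects the others. By convexity, \eqref{emult} and Lemma \ref{lrich}(ii),
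$$
\|\kappa_2\|_2^2\le\frac1{N^2}\cdot\frac{4N^2}{p}\sum_\gamma\rho_Y(\gamma)^2\le4|Y|^2.
$$
If $\sum_sr(s)\kappa_2(s)\ge E_2/8$, then $E_2\ll|Y|^2$, and so $K^2M\gg N$. This implies \eqref{e2K}, because $K^8M^3\ge(K^2M)^3$, $K^{16}M^9\ge(K^2M)^8$ and $N^4\le p^3$. By \eqref{ekap} we may therefore assume that
\begin{equation}\label{ekap1}
E_2\ll\sum_sr(s)\kappa_1(s).
\end{equation}

For $t\ge1$, convexity, \eqref{emult}, H\"older's inequality and \eqref{ecube} give
\begin{align*}
\|\kappa_1\|_t^t&\le\frac1{N^2}\sum_{\gamma:\ i_T(\gamma)\ge4N^2/p}i_T(\gamma)|\rho_Y(\gamma)|^t\\
&\ll N^{-2/3}(\log N)^{1/3}\Big(\sum_\gamma|\rho_Y(\gamma)|^{3t/2}\Big)^{2/3}.
\end{align*}
We also have $\sum_\gamma|\rho_Y(\gamma)|^3\ll|Y|^4\log N$. Indeed $p\le|Y|^2\le N^4$, so \eqref{ecube} covers the maps with $i_Y(\gamma)\ge4|Y|^2/p$. The other maps have $|\rho_Y(\gamma)|\le3|Y|^2/p$, and they contribute $O(|Y|^4)$ by Lemma \ref{lrich}(ii). Interpolating between the second and third moments gives
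$$
\sum_\gamma|\rho_Y(\gamma)|^{9/4}\ll p^{3/4}|Y|^{5/2}(\log N)^{1/4}.
$$
Taking $t=2$ and $t=3/2$, we obtain
$$
\|\kappa_1\|_2^2\ll K^{8/3}N^2\log N,\qquad\|\kappa_1\|_{3/2}\ll K^{10/9}N^{2/3}(p\log N)^{1/3}.
$$
By \eqref{ekap1} and the Cauchy--Schwarz inequality, $E_2\ll\|\kappa_1\|_2^2$. This gives the first bound in \eqref{e2K}. By \eqref{ekap1}, H\"older's inequality and Lemma \ref{lcontrol},
$$
\frac{N^3}{M}\le E_2\ll E_3^{1/3}\|\kappa_1\|_{3/2}\ll K^{16/9}N^{5/3}p^{1/3}(\log N)^{2/3},
$$
which is the second bound.

\medskip
It remains to deduce \eqref{e3}. It holds if $|f(A,B)||B\cdot B|>pN/2$, and it follows from \eqref{eST} if $N>p^{2/3}$. Otherwise \eqref{e2} shows that the maximum is $\gg N^{37/25}p^{-3/25}(\log N)^{-6/25}$. This is at least $\sqrt{pN}$ when $N^{49}\ge p^{31}(\log p)^{12}$.\qed

\section{\bf Sets of different sizes -- Proof of Theorem \ref{t4}}\label{s7}

We drop the assumption on the sizes, and put $a=|\cA|\ge|A|/m$, $N=|B|$ and $n=|C|$. We may assume that $|X||Y|\le pN/2$. We must show that either $KM\gg a$, or both $KM\gg n/\sqrt p$ and $KM\gg n^{1/2}N^{-1/4}$. The proof is a mean-zero version of the usual bound for $|B\cap(B+1)|$ when $B$ has few products (see for instance \cite{SZ}).

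Put
$$
v(z)=\frac1n\sum_{c\in C}\phi_X(cz),\qquad\psi(y)=\frac1a\sum_{\ell\in\cA}v(\ell^{-1}(y)).
$$
Then $\|v\|_2^2\le|X|$ and $v\ge1_B-|X|/p$. Hence $\sum_{y\in Y}\psi(y)\ge N-|X||Y|/p\ge N/2$, and so $\|\psi\|_2^2\ge N/(4K)$.

When we expand $\|\psi\|_2^2$, the diagonal terms contribute at most $|X|/a$. So either $KM\gg a$, or there are $\ell\ne\ell'$ such that $\gamma=\ell'^{-1}\ell$ satisfies
$$
\frac N{8K}\le\sum_zv(z)v(\gamma(z))=\frac1{n^2}\sum_{c,c'\in C}\rho_X(\sigma_{c'}\gamma\sigma_c^{-1}).
$$
Since $\ell(0)\ne\ell'(0)$, we have $\gamma(0)\ne0$. The $n^2$ maps $\sigma_{c'}\gamma\sigma_c^{-1}$ are therefore distinct. Lemma \ref{lrich}(ii) gives $N/K\ll\sqrt p\,|X|/n$, that is, $KM\gg n/\sqrt p$.

Moreover \eqref{eL} gives
$$
\frac NK\ll\frac{|X|^{4/3}}{n^{2/3}}+\frac{|X|^2}{n^2}+1.
$$
Put $\theta=n^{1/2}N^{-1/4}$. Then one of $KM^{4/3}\gg\theta^{4/3}$, $KM^2\gg\theta^4$ and $K\gg N$ holds. Since $K,M\ge1$ and $MN\ge n$, each of these implies $KM\gg\theta$.\qed

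\begin{rem}\label{rbar}
The case that we leave open is that of three unrelated sets of size $N$ for which both factors are near $N^{5/4}$. It contains the following problem. Let $\Gamma$ be a subgroup of order $N\le p^{1/2}$, and let $U$ and $V$ be unions of cosets of $\Gamma$. Take $f(x,y)=x(1+y)$, $A=C=\Gamma$ and $B=U\cap(V-1)$. Then $B\cdot C\subset U$ and $f(A,B)\subset V$. For $|U|,|V|\le N^{5/4}$, the bound \eqref{eST} gives $|B|\ll N$, which is also what Stepanov's method gives (cf.\ \cite{HBK}). Theorem \ref{t1} for arbitrary $C$ would give $|B|<N$ for large $N$ whenever $|U|,|V|\le N^{5/4+c}$, for some $c>0$. We are unable to prove this.
\end{rem}

\end{document}
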